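\documentclass{article}

\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hx}{H^{\times}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\grad}{\mathrm{grad}\,}
\newcommand{\set}[2]{\left\{{#1}\mid{#2}\right\}}
\newcommand{\proof}{{\sl Proof.}\hspace{5pt}}
\newcommand{\qed}{\hfill $\Box$ \bigskip}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{The Frankel conjecture fails for Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To every bounded non-negative operator $A$ with absolutely continuous
spectrum we associate a complete simply connected K\"ahler Hilbert
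manifold with positive sectional curvature, which has no non-constant
holomorphic functions, no compact complex curves, and no closed
geodesics. Its diameter can be finite or infinite, and its pinching can
be arbitrarily close to that of the Fubini-Study metric. Its complex
structure determines $A$ up to scaling and unitary equivalence. So the
infinite dimensional versions of the Frankel conjecture and of Yau's
uniformization conjecture are both false.
\end{abstract}

\section*{Introduction}

Let $M$ be a complete connected K\"ahler manifold of complex dimension
$n$, with positive sectional curvature. If $M$ is compact, as is the
case when the curvature is bounded away from zero, then $M$ is
biholomorphic to $\C\PP^n$. This is the Frankel conjecture \cite{fra61},
proved by Mori \cite{mor79} and by Siu and Yau \cite{sy80}; positivity
of the bisectional curvature is enough. If $M$ is not compact, it is a
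Stein manifold by a theorem of Greene and Wu \cite{gw76}, and Yau's
uniformization conjecture asserts that it is $\C^n$ (see \cite{liu19}
for the case of maximal volume growth).

Both models have counterparts among Hilbert
manifolds\footnote{All Hilbert manifolds in this paper are smooth,
metrizable and separable. Riemannian metrics are strong, that is, they
induce the Hilbert topology on each tangent space, and completeness
refers to the Riemannian distance.}. They are the infinite dimensional
separable complex Hilbert space $H$, and its projective space $\PP(H)$,
whose Fubini-Study metric has sectional curvature $K$ and holomorphic
sectional curvature $K_{\mathrm{hol}}$ satisfying
\begin{equation}
\label{fs}
1\leq K \leq 4, \quad K_{\mathrm{hol}} = 4.
\end{equation}
Local Riemannian geometry carries over to Hilbert manifolds, but
several global theorems do not (see \cite{bm16} for a survey). For
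instance, the Hopf-Rinow theorem fails on the ellipsoids of Grossman
\cite{gro65}. Closer to our subject, Biliotti and Mercuri \cite{bm13}
found complete K\"ahler Hilbert manifolds with positive holomorphic
sectional curvature and infinite fundamental group. Their examples are
discrete quotients of the standard models, so they do not touch the
uniformization problem: is a complete {\em simply connected} K\"ahler
Hilbert manifold of positive curvature biholomorphic to $\PP(H)$ or to
$H$? We know of no earlier answer to this question, nor of a place where
it is recorded as a formal conjecture.

We shall show that the answer is negative. Denote by $\mathcal{A}$ the
set of bounded self-adjoint operators $A\geq 0$ on $H$ whose spectrum is
purely absolutely continuous.

\medskip

\noindent {\sc Theorem.}
{\em Let $A\in \mathcal{A}$, and let $M_A$ be the orbit space of the
action}
\[
\C \times (H\setminus \{0\}) \rightarrow H \setminus \{0\}, \quad
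(z,x) \mapsto e^{zA} x.
\]
{\em Then $M_A$ is a complex Hilbert manifold, diffeomorphic to $H$, and
it carries a complete K\"ahler metric with positive sectional curvature
and without closed geodesics. Every holomorphic function on $M_A$ is
constant, and so is every holomorphic map from a compact connected
Riemann surface into $M_A$.}

\noindent {\em Moreover, if the spectrum of $A$ is contained in $[1,b]$,
the diameter of $M_A$ is at most $\pi$, and}
\begin{equation}
\label{pinch}
\frac{1}{b} \leq K \leq 4b^2, \quad \frac{4}{b} \leq K_{\mathrm{hol}}
\leq 4b^2,
\end{equation}
{\em while if the spectrum of $A$ contains $0$, the diameter of $M_A$ is
infinite.}

\noindent {\em Finally, for $A,B\in \mathcal{A}$ the manifolds $M_A$ and
$M_B$ are biholomorphic if and only if $B$ is unitarily equivalent to a
positive multiple of $A$.}

\medskip

Being contractible, $M_A$ is not $\PP(H)$. Having no non-constant
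holomorphic functions, it is not $H$, nor a submanifold of any complex
Banach space. The multiplication operator by the variable on
$L^2([1,b])$ gives a counterexample to the Frankel conjecture, and the
one on $L^2([0,1])$ gives an unbounded counterexample to the
uniformization conjecture and to the theorem of Greene and Wu.

No strengthening of (\ref{pinch}) short of (\ref{fs}) can help. Indeed,
by the last assertion the operators on $L^2([1,b])$, for
$1<b<1+\epsilon$, yield a continuum of distinct complex manifolds, whose
curvature bounds differ from (\ref{fs}) by $O(\epsilon)$. None of them
contains a rational curve, which is the object both proofs of the
Frankel conjecture start from. We do not know whether positive curvature
characterizes $\PP(H)$ among the complete K\"ahler manifolds which are
homotopy equivalent to it.

The argument which excludes closed geodesics also applies to manifolds
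with non-trivial topology. Bauer and Maier \cite{bm26} have proved
existence theorems for closed geodesics on half-Lie groups, and they
raise the problem of an existence theory on general Riemannian Hilbert
manifolds. Proposition \ref{nogeo} shows that such a theory cannot be
based only on the homotopy type, on completeness, and on bounds for the
diameter and the curvature.

Here is an outline of the proof. The space $M_A$ is a weighted
projective space whose weights are the points of the spectrum of $A$. As
in finite dimensions, it gets its metric by K\"ahler reduction
\cite{hklr87}, from the ellipsoid $\langle Ax,x\rangle=1$ with the flow
$e^{itA}$. With finitely many weights the result is singular unless $A$
is scalar: it is an orbifold or, for incommensurable weights, a
non-Hausdorff quasifold in the sense of Prato \cite{pra01}. When the
spectrum is absolutely continuous, the orbits converge weakly to zero,
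so the flow is free and proper and the singularities disappear. The
ellipsoid is contractible, hence so is the quotient, and the theorem of
Eells and Elworthy \cite{ee70} identifies it with $H$ as a smooth
manifold. The complex structure is analysed by the method which is
customary for Hopf manifolds: one lifts a map to $H\setminus\{0\}$,
extends it to the origin, and looks at its linear part. The lifting
relies on a vanishing theorem of Lempert \cite{lem00}.

\section{Flows generated by an operator with absolutely continuous
spectrum}

The Hermitian product $\langle \cdot,\cdot \rangle$ of $H$ is linear in
the first variable, $|\cdot|$ is its norm, and its real part is the flat
Riemannian metric of $H$. We set $\Hx = H\setminus \{0\}$. Given
$A\in \mathcal{A}$, we denote by $\mu_x$ the spectral measure of the
vector $x$. Since these measures have no atoms, $A$ has no eigenvalues.
In particular $\langle Ax,x\rangle>0$ on $\Hx$, and
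\begin{equation}
\label{decay}
|e^{-sA} x|^2 = \int e^{-2sa}\, d\mu_x(a) \rightarrow 0 \quad
\mbox{as } s\rightarrow +\infty.
\end{equation}
The ellipsoid
\[
E = \set{x\in H}{\langle Ax,x\rangle = 1}
\]
is a closed smooth hypersurface, invariant under the unitary group
$e^{itA}$. The radial projection is a diffeomorphism from $E$ onto the
unit sphere of $H$, so $E$ is contractible.

\begin{lem}
\label{proper}
The following facts hold.
\begin{enumerate}
\item The map $\R \times E \rightarrow \Hx$, $(s,x)\mapsto e^{sA} x$, is
a diffeomorphism.
\item If the sequences $x_n$ and $e^{z_n A} x_n$ converge in $\Hx$, then
the sequence $z_n\in \C$ is bounded.
\item The action of $\C$ on $\Hx$ is free.
\end{enumerate}
\end{lem}

\proof
For $x\neq 0$, the function
\[
s \mapsto \langle A e^{sA} x, e^{sA} x \rangle = \int a\, e^{2sa}\,
d\mu_x(a)
\]
has positive derivative and maps $\R$ onto $]0,+\infty[$. So (i) follows
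from the implicit function theorem.

In the coordinates given by (i), the number $z=s+it$ acts by
$(\sigma,x)\mapsto (\sigma+s, e^{itA}x)$. Hence it suffices to prove
(ii) for $z_n = it_n$. If $x_n \rightarrow x$ and $e^{it_n A} x_n
\rightarrow y$, then $e^{it_n A} x\rightarrow y$, and
\[
\langle e^{it_n A} x, y \rangle \rightarrow |y|^2 > 0.
\]
The function $t\mapsto \langle e^{itA} x,y\rangle$ is the Fourier
transform of an absolutely continuous measure, so it vanishes at
infinity by the Riemann-Lebesgue lemma. Thus $t_n$ is bounded.

By (ii) every stabilizer is a bounded subgroup of $\C$, which proves
(iii).
\qed

Let $\pi=\pi_A: \Hx \rightarrow M_A$ be the quotient map. For $x\in
\Hx$, the tangent space of the orbit of $x$ is $\C Ax$, and we denote
its orthogonal complement by
\[
V_x = \set{v\in H}{\langle v, Ax\rangle = 0}.
\]

\begin{prop}
\label{quot}
The space $M_A$ is Hausdorff, and it has a complex atlas for which $\pi$
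is a holomorphic principal $\C$-bundle. The restriction $\pi|_E$ is a
smooth principal $\R$-bundle over $M_A$, for the action $e^{itA}$.
\end{prop}

\proof
The map $\pi$ is open, and the orbit relation is closed in $\Hx\times
\Hx$ by Lemma \ref{proper} (ii). So $M_A$ is Hausdorff.

Fix $x\in \Hx$, and consider the holomorphic map
\[
\Psi_x : \C \times V_x \rightarrow H, \quad \Psi_x(z,v) = e^{zA}(x+v).
\]
Its differential at $(0,0)$ is the isomorphism $(z,v)\mapsto zAx+v$. By
equivariance, $\Psi_x$ is a local biholomorphism on $\C\times D$, if $D$
is a small ball around $0$ in $V_x$.

We claim that $\Psi_x$ is injective on $\C\times D$ if $D$ is small
enough. Otherwise there are $v_n,w_n\rightarrow 0$ and $z_n\in \C$ such
that
\[
\Psi_x(z_n,v_n) = \Psi_x(0,w_n), \quad (z_n,v_n)\neq (0,w_n).
\]
By Lemma \ref{proper} (ii) a subsequence of $z_n$ converges, and by
(iii) its limit is $0$. This contradicts the injectivity of $\Psi_x$
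near $(0,0)$.

Therefore the maps $v\mapsto \pi(x+v)$, $v\in D$, form a holomorphic
atlas of $M_A$, and the maps $\Psi_x$ are local trivializations of
$\pi$. The last assertion follows from Lemma \ref{proper} (i).
\qed

We shall use the Gauss equation and the basic facts about Riemannian
submersions \cite{one66}, which hold for Hilbert manifolds (see
\cite{lan99}, chapter XIV). We also need two deeper results. The first
one combines the work of Palais, of Burghelea and Kuiper, and of Eells
and Elworthy.

\begin{prop}[\cite{pal66,bk69,ee70}]
\label{ee}
A connected infinite dimensional Hilbert manifold all of whose homotopy
groups vanish is diffeomorphic to the Hilbert space.
\end{prop}

\begin{prop}[\cite{lem00}]
\label{lempert}
If $\Omega$ is a pseudoconvex open subset of a complex Banach space with
a countable unconditional basis, then the sheaf cohomology group
$H^1(\Omega,\mathcal{O})$ vanishes. Equivalently, every holomorphic
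principal $\C$-bundle over $\Omega$ is trivial.
\end{prop}

\section{Preliminary lemmata}

The first lemma is the usual extension theorem of Hartogs.

\begin{lem}
\label{hartogs}
Let $\Omega\subset H$ be open, and let $L\subset H$ be a closed complex
subspace of codimension at least two. Every holomorphic map $f$ from
$\Omega\setminus L$ to a complex Banach space extends holomorphically to
$\Omega$.
\end{lem}

Indeed, choose orthonormal coordinates $x=(x_1,x_2,y)$ such that
$x_1=x_2=0$ on $L$. Near a point of $L\cap \Omega$, and for $r>0$ small,
the integral
\[
\frac{1}{2\pi i} \int_{|\zeta|=r} \frac{f(\zeta,x_2,y)}{\zeta-x_1}\,
d\zeta
\]
is a holomorphic function of $x$. It coincides with $f$ where $x_2\neq
0$, hence by continuity at all nearby points outside $L$.

The proof of the next lemma combines Proposition \ref{lempert} with the
argument by which H.\ Cartan \cite{car38} solved the first Cousin
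problem on $\C^3\setminus\{0\}$.

\begin{lem}
\label{cousin}
Every holomorphic principal $\C$-bundle over $\Hx$ has a holomorphic
section.
\end{lem}

\proof
Write $H=\C^3\oplus L$, with coordinates $(x_1,x_2,x_3,y)$. The three
sets $U_j=\{x_j\neq 0\}$ are pseudoconvex and cover $H\setminus L$. By
Proposition \ref{lempert} the bundle has a section $\sigma_j$ on each
$U_j$. The differences $f_{jk}=\sigma_j-\sigma_k$ are holomorphic
functions on $U_j\cap U_k$, and they satisfy
\[
f_{jk}=-f_{kj}, \quad f_{jk}+f_{kl}=f_{jl}.
\]

A holomorphic function $f$ on $U_1\cap U_2\cap U_3$ has a Laurent
expansion in $(x_1,x_2,x_3)$, whose coefficients are holomorphic in $y$.
Let $N_j f$ be the sum of the terms with a negative power of $x_j$. The
operators $N_j$ are given by Cauchy integrals, so they preserve
holomorphic functions. They are commuting projections, and $f$ extends
across $\{x_j=0\}$ exactly when $N_j f=0$.

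Let $\{j,k,l\}=\{1,2,3\}$. Since $N_j f_{kl}=0$, we can set
\[
g_j = N_j f_{jk} = N_j f_{jl}.
\]
The first expression shows that $N_l g_j=0$, and the second that $N_k
g_j=0$. So $g_j$ is holomorphic on $U_j$. The function $e_{jk} = f_{jk}
- g_j + g_k$ is annihilated by $N_1$, $N_2$ and $N_3$, so it is entire.
Setting $e_{11}=0$, we have $e_{jk} = e_{j1}-e_{k1}$. Hence the sections
$\sigma_j - g_j - e_{j1}$ agree on the overlaps, and define a section
over $H\setminus L$. Applying Lemma \ref{hartogs} in local
trivializations, we extend it to $\Hx$.
\qed

The last lemma is a piece of Floquet theory, in which the spectral
variable of $A$ plays the role of the eigenvalue parameter.

\begin{lem}
\label{hill}
Let $A\in \mathcal{A}$, $T>0$, $s\in \R$, and let
$\lambda:[0,T]\rightarrow \R$ be continuous. Assume either that $c=0$
and $\int_0^T \lambda\, dt>0$, or that $c>0$ and $s=0$. Then the problem
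\begin{equation}
\label{bvp}
x''(t) = (c-\lambda(t) A)\, x(t), \quad x(T) = e^{isA} x(0), \quad
x'(T) = e^{isA} x'(0),
\end{equation}
has only the solution $x=0$ in $C^2([0,T],H)$.
\end{lem}

\proof
For $a\in \C$, let $Y(a)$ be the $2\times 2$ matrix which maps
$(y(0),y'(0))$ to $(y(T),y'(T))$, for the solutions of the scalar
equation $y''=(c-\lambda(t) a)y$. The Picard iteration shows that $Y$ is
an entire function of $a$, and that the operator matrix $Y(A)$ plays the
same role for the differential equation in (\ref{bvp}). Since $\det
Y(a)=1$, setting $\Delta(a) = \mathrm{tr}\, Y(a)$ we get
\[
\det \big(Y(a) - e^{isa} I\big) = e^{isa} d(a), \quad \mbox{where} \quad
d(a) = 2\cos (sa) - \Delta(a).
\]
If $x$ solves (\ref{bvp}), the matrix $Y(A)-e^{isA}I$ annihilates
$(x(0),x'(0))$. Its entries commute, so Cramer's rule gives
\begin{equation}
\label{cramer}
d(A)\, x(0) = d(A)\, x'(0) = 0.
\end{equation}

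The entire function $d$ is not identically zero. Indeed, if $c>0$ and
$s=0$, then $d(0) = 2-2\cosh (T\sqrt{c})<0$. If $c=0$, the first step of
the Picard iteration gives
\[
\Delta(a) = 2 - a \int_0^T (T-t) \lambda(t)\, dt - a \int_0^T t\,
\lambda(t)\, dt + O(a^2),
\]
so $d'(0) = T\int_0^T \lambda\, dt>0$. Thus $d$ has finitely many zeros
in the spectrum of $A$. As $A$ has no eigenvalues, $d(A)$ is injective,
and (\ref{cramer}) implies that $x=0$.
\qed

\section{Proof of the theorem}

Fix $A\in \mathcal{A}$. The first step is the construction of the
metric. At a point $x\in E$ we have the orthogonal decomposition
\[
T_x E = \set{v\in H}{\re \langle v,Ax\rangle = 0} = \R\, iAx \oplus V_x,
\]
whose first summand is tangent to the fiber of $\pi|_E$. The
differential of $\pi$ restricts to a complex linear isomorphism from
$V_x$ onto $T_{\pi(x)} M_A$. We define the metric $g$ on $M_A$ by
declaring this isomorphism to be an isometry. The definition does not
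depend on the point chosen in the fiber, because $e^{itA}$ is unitary
and maps $V_x$ onto $V_{e^{itA}x}$. So $g$ is a smooth Hermitian metric,
and $\pi|_E$ is a Riemannian submersion with horizontal spaces $V_x$.

\begin{lem}
\label{metric}
The metric $g$ is K\"ahler and complete, and its distance induces the
topology of $M_A$. The manifold $M_A$ is diffeomorphic to $H$.
\end{lem}

\proof
Let $\omega = g(i\,\cdot,\cdot)$ be the fundamental form of $g$, and let
$\omega_0(v,w) = \re \langle iv,w\rangle$ be that of $H$. For $w\in T_x
E$ we have $\omega_0(iAx,w) = -\re \langle Ax,w\rangle = 0$. Hence the
pull-back of $\omega$ to $E$ is the restriction of the closed form
$\omega_0$. Since $\pi|_E$ is a submersion, $\omega$ is closed.

Every piecewise smooth path in $M_A$ has a horizontal lift with any
given initial point in the fiber. In fact, if $\xi$ is any lift to $E$,
the path $e^{i\theta(t)A}\xi(t)$ is horizontal when
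\[
\theta' = - \frac{\re \langle \xi', iA\xi\rangle}{|A\xi|^2}.
\]
Horizontal lifts preserve the length, and $\pi|_E$ does not increase it.
So the open balls of $M_A$ are the images of the open balls of $E$ with
the same radius. As $\pi|_E$ is continuous and open, these balls form a
basis of the Hausdorff topology of $M_A$. In particular, $M_A$ is
metrizable, so it is a Hilbert manifold in our sense.

A Cauchy sequence in $M_A$ has a subsequence whose consecutive terms are
joined by paths with summable lengths. Lifting these paths one after the
other, we obtain a Cauchy sequence in $E$. This converges, because $E$
is closed in $H$, and its projection converges too. So $g$ is complete.

The bundle $\pi|_E$ has contractible fiber and total space. By the exact
homotopy sequence, the connected manifold $M_A$ has trivial homotopy
groups, and Proposition \ref{ee} applies.
\qed

The second step is the computation of the curvature.

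\begin{lem}
\label{curv}
Let $x\in E$, and let $v,w\in V_x$ be orthonormal with respect to $\re
\langle \cdot,\cdot\rangle$. The sectional curvature of $g$ on the plane
which they determine is
\begin{equation}
\label{K}
K(v,w) = \frac{\langle Av,v\rangle \langle Aw,w\rangle - (\re \langle
Av,w\rangle)^2 + 3\, (\im \langle Av,w\rangle)^2}{|Ax|^2}.
\end{equation}
\end{lem}

\proof
The unit normal of $E$ at $x$ is $Ax/|Ax|$, so the second fundamental
form is $\re \langle Av,w\rangle/|Ax|$, up to the sign. By the Gauss
equation, the first two terms in (\ref{K}) give the sectional curvature
of $E$.

By O'Neill's formula we have to add $3/4$ of the squared norm of the
vertical part of $[\tilde{v},\tilde{w}]$, where $\tilde{v}$ and
$\tilde{w}$ are horizontal vector fields on $E$ extending $v$ and $w$.
The one-form $\alpha_x(u) = \re \langle iAx,u\rangle$ vanishes on
horizontal vectors, so at the point $x$
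\[
\alpha([\tilde{v},\tilde{w}]) = -d\alpha(v,w) = -\re \langle
iAv,w\rangle + \re \langle iAw,v\rangle = 2\, \im \langle Av,w\rangle.
\]
The norm of the vertical part of $[\tilde{v},\tilde{w}]$ is
$|\alpha([\tilde{v},\tilde{w}])|/|Ax|$, and (\ref{K}) follows.
\qed

Denote by
\[
\Gamma = \langle Av,v\rangle \langle Aw,w\rangle - (\re \langle
Av,w\rangle)^2
\]
the Gram determinant of $v$ and $w$ with respect to the positive
definite form $\re \langle A\,\cdot,\cdot\rangle$. Then $\Gamma>0$, and
the Cauchy-Schwarz inequality gives $(\im \langle Av,w\rangle)^2\leq
\Gamma$. Therefore
\begin{equation}
\label{bounds}
0 < \frac{\Gamma}{|Ax|^2} \leq K(v,w) \leq \frac{4\Gamma}{|Ax|^2}, \quad
K(v,iv) = \frac{4\langle Av,v\rangle^2}{|Ax|^2}.
\end{equation}

If the spectrum of $A$ is contained in $[1,b]$, then
\[
1\leq \Gamma\leq b^2, \quad 1\leq \langle Av,v\rangle\leq b, \quad
1\leq |Ax|^2 = \langle A^2x,x\rangle \leq b,
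\]
so (\ref{bounds}) implies (\ref{pinch}). In this case $A^{-1/2}$ maps
the unit sphere of $H$ onto $E$ without increasing lengths. Hence the
diameter of $E$, and with it that of $M_A$, is at most $\pi$.

If $0$ belongs to the spectrum of $A$, the function $|x|$ is unbounded
on $E$. Being invariant under $e^{itA}$, it induces an unbounded
$1$-Lipschitz function on $M_A$, and the diameter is infinite.

The third step concerns geodesics. The acceleration of a geodesic $x$ of
$E$ is normal to $E$. Differentiating the identity $\re \langle
Ax,x'\rangle=0$, we find
\begin{equation}
\label{geo}
x'' = -\lambda Ax, \quad \mbox{where} \quad \lambda = \frac{\langle
Ax',x'\rangle}{|Ax|^2},
\end{equation}
and $\lambda>0$ if $x$ is not constant. Assume that $\gamma$ is a
non-constant geodesic of $M_A$ with period $T$. Its horizontal lift $x$
is a geodesic of $E$, and $x(T) = e^{isA}x(0)$ for some $s\in \R$. The
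vectors $x'(T)$ and $e^{isA}x'(0)$ are horizontal and project onto
$\gamma'(0)$, so they coincide. By (\ref{geo}) and Lemma \ref{hill} with
$c=0$, we get $x=0$, which is impossible on $E$.

The fourth step concerns holomorphic functions and curves. Let $f:M_A
\rightarrow \C$ be holomorphic. By Lemma \ref{hartogs}, $f\circ \pi$
extends to a holomorphic function $\tilde{f}$ on $H$. By (\ref{decay}),
\[
\tilde{f}(x) = \lim_{s\rightarrow +\infty} \tilde{f}(e^{-sA}x) =
\tilde{f}(0) \quad \forall x\in \Hx,
\]
so $f$ is constant.

Since $M_A$ is diffeomorphic to $H$, the form $\omega$ is exact by the
Poincar\'e lemma. If $u$ is a holomorphic map from a compact connected
Riemann surface into $M_A$, the integral of $u^*\omega$ therefore
vanishes. In a local holomorphic coordinate $\zeta=\zeta_1+i\zeta_2$,
\[
u^*\omega = g(\partial_1 u,\partial_1 u)\, d\zeta_1\wedge d\zeta_2,
\]
so $u$ is constant.

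The last step is the classification. If $B=cUAU^{-1}$, with $U$ unitary
and $c>0$, then $U$ maps the orbits of $e^{zA}$ onto those of $e^{zB}$,
and it induces a biholomorphism from $M_A$ onto $M_B$.

Conversely, let $\Phi:M_A\rightarrow M_B$ be a biholomorphism. By Lemma
\ref{cousin}, the pull-back of the bundle $\pi_B$ by $\Phi\circ\pi_A$
has a holomorphic section, and so has the pull-back of $\pi_A$ by
$\Phi^{-1}\circ\pi_B$. In other words, there are holomorphic maps
$F,G:\Hx\rightarrow \Hx$ such that
\begin{equation}
\label{lift}
\pi_B\circ F = \Phi\circ \pi_A, \quad \pi_A \circ G = \Phi^{-1}\circ
\pi_B.
\end{equation}
The map $G\circ F$ preserves each fiber of the principal bundle $\pi_A$,
and $F\circ G$ preserves each fiber of $\pi_B$. Hence there are
holomorphic functions $k,l:\Hx\rightarrow \C$ such that
\begin{equation}
\label{inv}
G(F(x)) = e^{k(x)A} x, \quad F(G(x)) = e^{l(x)B} x.
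\end{equation}
Differentiating the first identity in (\ref{lift}) along the vector
$Ax$, we see that $DF(x)Ax$ belongs to the kernel of $D\pi_B$ at $F(x)$.
This kernel is spanned by the non-zero vector $BF(x)$, so
\begin{equation}
\label{equiv}
DF(x)Ax = h(x)\, BF(x)
\end{equation}
for some function $h:\Hx\rightarrow \C$. The function $h$ is
holomorphic, because it is locally the quotient of the values of a
linear form on $DF(x)Ax$ and on $BF(x)$.

By Lemma \ref{hartogs}, the maps $F$, $G$, $k$, $l$, $h$ extend
holomorphically to $H$, and (\ref{inv}) and (\ref{equiv}) persist by
continuity. In particular $G(F(0))=0$. Since $G$ does not vanish on
$\Hx$, we deduce that $F(0)=0$, and hence $G(0)=0$. Set $L=DF(0)$.
Differentiating (\ref{inv}) at the origin, we obtain
\[
DG(0)\, L = e^{k(0)A}, \quad L\, DG(0) = e^{l(0)B},
\]
so $L$ is invertible. The terms of order one in (\ref{equiv}) give
\[
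LA = c\, BL, \quad \mbox{where} \quad c=h(0).
\]
Thus $A$ and $cB$ have the same spectrum. The spectra of $A$ and $B$ are
contained in $[0,+\infty[$ and are different from $\{0\}$, so $c$ is a
positive real number. Taking adjoints we get $AL^* = cL^*B$, whence
$L^*L$ commutes with $A$. Then the unitary operator $U=L(L^*L)^{-1/2}$
satisfies $UA=cBU$. This concludes the proof of the theorem.

\medskip

We end with the statement on closed geodesics announced in the
introduction.

\begin{prop}
\label{nogeo}
Let $N$ be a closed connected finite dimensional manifold. Then $H\times
N$ carries a complete Riemannian metric with finite diameter and bounded
sectional curvature, for which the lengths of the non-contractible loops
are bounded away from zero, and which has no closed geodesics.
\end{prop}

\proof
Choose $A\in \mathcal{A}$ with spectrum $[1,2]$. By Proposition
\ref{ee}, the ellipsoid $E$ is diffeomorphic to $H$. Let $g_E$ be its
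induced metric, let $g_N$ be any metric on $N$, and consider on $E\times
N$ the warped product
\[
g_E + \varphi(x)\, g_N, \quad \mbox{where} \quad \varphi(x) =
\frac{1}{2-|x|^2}.
\]
Since $1/2\leq |x|^2\leq 1$ on $E$, this metric is uniformly equivalent
to the product metric. So it is complete, it has finite diameter, and
its short loops are contractible. The curvature of $E$, and the gradient
and the Hessian of $\varphi$ on $E$, are bounded. By the formulas for
warped products \cite{bo69}, the sectional curvature is bounded.

Along a geodesic $(x(t),y(t))$ the quantity $c=\varphi(x)^2 g_N(y',y')$
is constant, and
\[
\nabla_t x' = \frac{1}{2}\, g_N(y',y')\, \grad \varphi = -\frac{c}{2}\,
\grad \frac{1}{\varphi}.
\]
The right-hand side is the component of $cx$ which is tangent to $E$.
Hence $x''=(c-\lambda A)x$ for some continuous real function $\lambda$.
Assume that the geodesic is periodic and not constant. If $c>0$, we
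contradict Lemma \ref{hill} with $s=0$. If $c=0$, then $x$ is a
non-constant periodic geodesic of $E$, so $\lambda>0$ by (\ref{geo}),
and we contradict Lemma \ref{hill} again.
\qed

\begin{thebibliography}{HKLR87}

\bibitem[BM26]{bm26}
M.~Bauer and L.~Maier, \emph{On periodic geodesics of half-Lie groups},
arXiv:2606.26843 (2026).

\bibitem[BM13]{bm13}
L.~Biliotti and F.~Mercuri, \emph{Properly discontinuous actions on
Hilbert manifolds}, arXiv:1309.4006 (2013).

\bibitem[BM16]{bm16}
L.~Biliotti and F.~Mercuri, \emph{Riemannian Hilbert manifolds},
arXiv:1610.01527 (2016).

\bibitem[BO69]{bo69}
R.~L. Bishop and B.~O'Neill, \emph{Manifolds of negative curvature},
Trans. Amer. Math. Soc. \textbf{145} (1969), 1--49.

\bibitem[BK69]{bk69}
D.~Burghelea and N.~H. Kuiper, \emph{Hilbert manifolds}, Ann. of Math.
\textbf{90} (1969), 379--417.

\bibitem[Car38]{car38}
H.~Cartan, \emph{Sur le premier probl\`eme de Cousin}, C. R. Acad. Sci.
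Paris \textbf{207} (1938), 558--560.

\bibitem[EE70]{ee70}
J.~Eells and K.~D. Elworthy, \emph{Open embeddings of certain Banach
manifolds}, Ann. of Math. \textbf{91} (1970), 465--485.

\bibitem[Fra61]{fra61}
T.~Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math.
\textbf{11} (1961), 165--174.

\bibitem[GW76]{gw76}
R.~E. Greene and H.~Wu, \emph{$C^\infty$ convex functions and manifolds
of positive curvature}, Acta Math. \textbf{137} (1976), 209--245.

\bibitem[Gro65]{gro65}
N.~Grossman, \emph{Hilbert manifolds without epiconjugate points}, Proc.
Amer. Math. Soc. \textbf{16} (1965), 1365--1371.

\bibitem[HKLR87]{hklr87}
N.~J. Hitchin, A.~Karlhede, U.~Lindstr\"om, and M.~Ro\v{c}ek,
\emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys.
\textbf{108} (1987), 535--589.

\bibitem[Lan99]{lan99}
S.~Lang, \emph{Fundamentals of differential geometry}, Graduate Texts in
Mathematics, vol. 191, Springer, New York, 1999.

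\bibitem[Lem00]{lem00}
L.~Lempert, \emph{The Dolbeault complex in infinite dimensions III.
Sheaf cohomology in Banach spaces}, Invent. Math. \textbf{142} (2000),
579--603.

\bibitem[Liu19]{liu19}
G.~Liu, \emph{On Yau's uniformization conjecture}, Camb. J. Math.
\textbf{7} (2019), 33--70.

\bibitem[Mor79]{mor79}
S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of
Math. \textbf{110} (1979), 593--606.

\bibitem[O'N66]{one66}
B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan
Math. J. \textbf{13} (1966), 459--469.

\bibitem[Pal66]{pal66}
R.~S. Palais, \emph{Homotopy theory of infinite dimensional manifolds},
Topology \textbf{5} (1966), 1--16.

\bibitem[Pra01]{pra01}
E.~Prato, \emph{Simple non-rational convex polytopes via symplectic
geometry}, Topology \textbf{40} (2001), 961--975.

\bibitem[SY80]{sy80}
Y.-T. Siu and S.-T. Yau, \emph{Compact K\"ahler manifolds of positive
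bisectional curvature}, Invent. Math. \textbf{59} (1980), 189--204.

\end{thebibliography}

\end{document}
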